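# A short proof of the classification of inductive limit $C^*$-algebras with the ideal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Jiang and Li classified the $A\mathcal{HD}$ algebras with the ideal property by scaled ordered total $K$-theory together with the traces and Hausdorffified algebraic $K_1$-groups of corners. We give a short proof of their theorem, including the lifting of a prescribed isomorphism of invariants. It uses no decomposition theorem, no shape theory, and neither the simple nor the real rank zero classification. The main step shows that two homomorphisms into a building block of large rank, with nearly the same invariants, become approximately unitarily equivalent after adding a finite-dimensional representation of relatively small dimension.

**§0.** Introduction
**§1.** Notation and terminology
**§2.** The invariant
**§3.** The spectra of the connecting maps
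**§4.** Stabilization by small representations
**§5.** The existence theorem
**§6.** The uniqueness theorem
**§7.** Proof of the main theorem

## §0. Introduction

A $C^*$-algebra has the *ideal property* if every closed ideal is generated by its projections. Unital simple algebras and algebras of real rank zero are examples. The $AH$ algebras with no dimension growth in these two classes were classified in [G], [EGL] and in [EG], [DG], respectively. Ji and Jiang [JJ] treated $AI$ algebras with the ideal property. Gong, Jiang and Li [GJL2, Theorem 7.1] then classified all $A\mathcal{HD}$ algebras with the ideal property. By the reduction theorems of [GJLP] and [Ji], this covers the $AH$ algebras with the ideal property and no dimension growth. The unitary part of their invariant cannot be omitted ([GJL1]; see also [Ca]).

The proof in [GJL2], the only one known to us, first obtains a shape equivalence from the real rank zero classification. It then uses Gong's decomposition theorem [G] and its dimension drop versions [JLW] to reach weakly approximately constant sets. Finally it combines separate uniqueness theorems for the various types of building blocks.

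We prove the same theorem (Theorem 7.1) from two observations.

1. Homomorphisms with nearly the same traces are nearly equivalent in the uniform trace norm. The defect of such an equivalence can be absorbed by a finite-dimensional representation of relatively small dimension. This gives a uniqueness theorem up to small stabilization (Theorem 4.5), with no hypothesis on spectral distribution and one proof for all building blocks.
2. The ideal property provides room for this stabilization. Collapsing a few small balls to points splits an exact direct summand of point evaluations off a connecting map, and this summand absorbs the added representation (Theorem 6.1).

Apart from standard facts and the description of the invariant, we quote three general results, stated in 1.3.

Several ingredients are adapted from earlier work. The results of §3 are Pasnicu's [Pa], and Lemma 1.7 follows Phillips [Ph]. Correcting a trace norm equivalence in operator norm is an idea of Matui and Sato [MS], developed in [Sch] and [CGSTW]. Selection in the trace norm over a low-dimensional base is studied in [FV]. Lemma 4.4 is a calculation of the kind made in [GL] and [DE]. The closest relatives of Theorem 4.5 are Lin's uniqueness theorems for full maps [Lin]. Splitting off point evaluations goes back to [DNNP]. The constructions in §5 are versions of those in [EG], [DG] and [EGJS] for $KK$-classes, in [Th1] and [Li] for traces, and in [NT] and [EGL] for determinants.

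## §1. Notation and terminology

**1.1.** As in [EG], $T_{II,k}$ is the closed unit disc with boundary points $z,z'$ identified when $z^k=z'^k$. Put
$$I_k=\{f\in C([0,1],M_k): f(0),f(1)\in\mathbb C1\}.$$
A *minimal block* $R$ is either $C(X)$ with $X\in\{pt,[0,1],S^1,T_{II,k}\}$, or $I_k$, in which case $X=[0,1]$. A *block* is a nonzero corner $D=PM_\infty(R)P$. Its spectrum is $Sp\,D=X$ and its centre is $C(X)$. Up to isomorphism, the blocks over $I_k$ are the algebras $M_l(I_k)$.

The class $\mathcal{HD}$ consists of the finite direct sums of blocks. An $A\mathcal{HD}$ algebra is a limit $\lim(A_n,\phi_{n,m})$ with $A_n\in\mathcal{HD}$. The connecting maps need not be unital or injective.

For $x\in X$, let $ev_x$ be evaluation of $D$ at $x$, and let $\pi_x$ be the irreducible representation at $x$. They coincide except at the endpoints for $I_k$, where $ev_x$ is $k$ copies of $\pi_x$. For closed $K\subset X$, the corresponding quotient of $D$ is $D|_K$.

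Let $\mathrm{Tr}_x$ be the trace at $x$ on $M_\infty(R)$ with $\mathrm{Tr}_x(1_R)=1$. Ranks are measured by $\mathrm{Tr}_x$. We put $\operatorname{rank}D=\operatorname{rank}P$, which is the least dimension of an irreducible representation of $D$, and $\mathrm{tr}_x=\mathrm{Tr}_x/\operatorname{rank}D$.

The unit of $M_j(R)$ is $1_j$. A representation $\nu:C\to M_j$ is also regarded as a homomorphism into $M_j(\mathbb C1_R)\subset M_j(R)$.

The letter $F$ always denotes a finite set. We write $\phi\approx_{F,\varepsilon}\psi$ if there is a partial isometry $v$ from $\psi(1)$ onto $\phi(1)$ with $\|\phi(c)-v\psi(c)v^*\|\le\varepsilon$ for $c\in F$.

**1.2.** We use the following standard facts.

- Projections over $R$ with the same $K_0$-class are equivalent (*cancellation*).
- Every element of $K_0(R)$ is $[\ell]+j[1]$ with $\ell$ a projection of rank one. The only torsion is $\mathbb Z/k$, for $T_{II,k}$.
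- $K_1(R)$ is $\mathbb Z$ for $S^1$, is $\mathbb Z/k$ for $I_k$, and is zero otherwise.
- If $W$ is a subcomplex of a triangulation of $X$, then $K_*(D|_W)$ is finitely generated, and every class in $K_1(D|_W)$ contains a unitary of $D|_W$.

For $D=M_d(C(S^1))$, let $z=\operatorname{diag}(\mathrm{id},1,\dots,1)$ be the canonical unitary.

**1.3. Quoted results.**

(Q1) *Comparison* ([To, Theorem 4.6], in dimension at most two). If $a,b\in M_\infty(R)_+$ and $\operatorname{rank}a(x)+1\le\operatorname{rank}b(x)$ for all $x$, then $a$ is Cuntz subequivalent to $b$.

In particular, if $b$ has rank at least $j+1$ everywhere, its hereditary subalgebra contains a projection equivalent to $1_j$. If $a$ has rank at most $j-1$ everywhere and $s>0$, then $(a-s)_+=y^*y$ for some $y=1_jy$.

(Q2) *Universal coefficients* ([RS], [DL]). Let $C$ be separable and subhomogeneous, with finitely generated $K$-theory. Then $KK(C,B)=\operatorname{Hom}_\Lambda(\underline K(C),\underline K(B))$ for $\sigma$-unital $B$, and $KK(C,\cdot)$ commutes with inductive limits. Here $\Lambda$ denotes the Bockstein operations.

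(Q3) *Stable uniqueness* ([DE]; Theorem 3.4.1 of the arXiv version). Let $C$ be separable, unital and subhomogeneous. Let $\phi,\psi:C\to B$ be unital homomorphisms with the same $KK$-class. For every $F,\varepsilon$ there is a unital representation $\nu:C\to M_d$ such that
$$\phi\oplus(\nu\otimes1_B)\approx_{F,\varepsilon}\psi\oplus(\nu\otimes1_B).$$
This is the cited theorem applied to the infinite repeat of a faithful direct sum of finite-dimensional representations, which is absorbing and quasidiagonal.

**1.4.** Given a block $C$ with spectrum $X$, a set $F\subset C$ and $\varepsilon>0$, there is $\rho>0$ with the following properties.

(a) If $\operatorname{dist}(x,x')<\rho$, then $ev_x\approx_{F,\varepsilon}ev_{x'}$.

(b) Let $K\subset X$ be closed, nonempty and of diameter less than $\rho$. Choose $x\in K$, taking the endpoint if $C$ is a dimension drop algebra and $K$ contains one. There is a unital homomorphism $\iota:\pi_x(C)\to C|_K$ such that $\iota\pi_x$ is homotopic to the restriction map and within $\varepsilon$ of it on $F$.

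To see this, cover $X$ by the interiors of finitely many contractible closed sets and trivialize the bundle over each. Use a Lebesgue number and uniform continuity, and let $\iota$ be the embedding as constant functions.

**Lemma 1.5.** *Let $C$ be a quotient of a block, $F\subset C$ and $\varepsilon>0$. There are a unital representation $\nu:C\to M_d$ and a column $t\in M_{d,1}(C)$ with $t^*t=1$ and $\|\nu(c)t-tc\|\le\varepsilon$ for $c\in F$.*

*Proof.* Choose central $h_a\ge0$ with $\sum h_a^2=1$ and supports $K_a$ of small diameter. Take $x_a,\iota_a$ from 1.4(b). Let $\nu=\bigoplus_a\pi_{x_a}$ and $t_{a,i}=h_a\iota_a(e_{1i})$, where the $e_{ij}$ are matrix units of $\pi_{x_a}(C)$. Then $t^*t=1$. The $(a,i)$ entry of $\nu(c)t-tc$ is $t_{a,i}r_a$, where $r_a=\iota_a\pi_{x_a}(c)-c|_{K_a}$. So the square of the norm of this column is $\|\sum h_a^2r_a^*r_a\|\le\varepsilon^2$. ∎

**1.6.** Let $u$ be a unitary of a block with $[u]=0$ in $K_1$. Write $u\oplus1=\prod_s e^{2\pi ia_s}$ and put $g(x)=\sum_s\mathrm{Tr}_x(a_s)$. Then $\det u(x)=e^{2\pi ikg(x)}$, where $k=1$ if $R$ is commutative. Hence the class
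$$\Delta(u)=[g]\in C(X,\mathbb R)/\mathbb R$$
depends only on $\det u$, and $\Delta$ is additive. We use the quotient norm on $C(X,\mathbb R)/\mathbb R$.

**Lemma 1.7.** *If $D$ is a block of rank $N$ and $u\in U(D)$ has trivial $K_1$-class, then $u$ is a product of four unitaries $e^{2\pi ih}$ with $h\in D_{sa}$ and $\|h\|\le1+\|\Delta(u)\|/N$.*

*Proof.* Every element of $SU(n)$ is $e^{2\pi ih}$ with $h$ traceless and with spectrum in an interval of length at most one. The elements for which the length can be taken less than one form an open set $\Omega\ni1$. On $\Omega$ this $h$ is unique, continuous and equivariant under conjugation. The complement of $\Omega$ consists of matrices with a repeated eigenvalue, so it has codimension at least three.

After multiplying $u$ by a scalar, assume $\|g\|=\|\Delta(u)\|$ in 1.6. If $R$ is commutative, put $h=g/N$. If $D=M_N(I_k)$, then $\det\pi_x(u)=e^{2\pi ig(x)}$ for $x=0,1$. In this case write $\pi_x(u)=e^{2\pi i(g(x)/N+h_x)}$ with $h_x$ traceless and $\|h_x\|\le1$, and put
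$$h(t)=g(t)/N+((1-t)h_0+th_1)\otimes1_k.$$
In both cases $ue^{-2\pi ih}$ has determinant one. In the second case it equals $1$ at the endpoints. Since $\dim X\le2$, general position gives a small perturbation with values in $\Omega$, unchanged at those endpoints. The perturbed unitary and the perturbation supply the last two exponentials. ∎

## §2. The invariant

Throughout this section $A$ and $B$ are $A\mathcal{HD}$ algebras.

**2.1.** Let $\underline K(A)=K_*(A)\oplus\bigoplus_{k\ge2}K_*(A;\mathbb Z/k)$. Its positive cone is generated by the classes of projections over $A\otimes C(T_{II,k}\times S^1)$, $k\ge2$. The $K_0(A)$-component of such a class is obtained by evaluation at a base point. The scale $\Sigma A$ is the set of classes of projections in $A$.

**Lemma 2.2.** *For a projection $p\in A$, the map $\underline K(pAp)\to\underline K(A)$ is injective. Its image consists of the differences of positive elements whose $K_0$-components are dominated by a multiple of $[p]$.*

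*Proof.* Assume $p$ comes from projections $p_m\in A_m$. Then $p_mA_mp_m$ is a full corner of a direct summand of $A_m$, which gives injectivity. Every element of the image has the stated form.

Conversely, take a projection over $A\otimes C(T_{II,k}\times S^1)$ whose $K_0$-component is at most $j[p]$. The projection and the inequality both come from a finite stage. By connectedness, the projection vanishes there on each block on which $p_m$ vanishes. So its class lies in the image. ∎

**2.3.** Put $V(p)=\operatorname{Aff}T(pAp)$, and let $V_0(p)$ be the closed real span of the image of $K_0(pAp)$. A self-adjoint $h\in pAp$ defines $\hat h\in V(p)$.

Let $\widetilde{DU}$ be the closed subgroup of $U(pAp)$ generated by commutators and the elements $e^{2\pi itq}$, with $t\in\mathbb R$ and $q$ a projection. Let $\widetilde{SU}$ be the closure of the set of unitaries having a positive power in $\widetilde{DU}$. Put $G(p)=U(pAp)/\widetilde{SU}$. The definition of the invariant rests on Thomsen's exact sequence [Th2], in the form given in [GJL1]:
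$$0\to V(p)/V_0(p)\xrightarrow{\ \lambda\ }G(p)\to K_1(pAp)/\mathrm{tor}\to0,\qquad\lambda(\hat h)=[e^{2\pi ih}].\tag{2.1}$$
We write $G(p)$ additively. We set $\|\lambda(v)\|=\|v\|$, and $\|g\|=\infty$ outside the range of $\lambda$.

Up to canonical isomorphism, $V(p)$ and $G(p)$ depend only on $[p]\in\Sigma A$. For $p\le q$, inclusion induces maps $V(p)\to V(q)$ and $G(p)\to G(q)$, given by $\hat h\mapsto\hat h$ and $[u]\mapsto[u+q-p]$.

**Definition 2.4.** The invariant $Inv(A)$ consists of $(\underline K(A),\underline K(A)^+,\Sigma A)$ and the families $V(p)$, $G(p)$ for $[p]\in\Sigma A$. A *morphism* $\Phi=(\alpha,\xi,\gamma):Inv(A)\to Inv(B)$ consists of:

- a positive, scale preserving $\Lambda$-homomorphism $\alpha:\underline K(A)\to\underline K(B)$;
- for $\alpha[p]=[\bar p]$, a unital positive linear map $\xi^p:V(p)\to V(\bar p)$ and a group homomorphism $\gamma^p:G(p)\to G(\bar p)$.

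By Lemma 2.2, $\alpha$ maps $\underline K(pAp)$ into $\underline K(\bar pB\bar p)$. We require that $\xi$ and $\gamma$ commute with the maps induced by inclusions, that $\xi^p$ agree with $\alpha$ on the image of $K_0(pAp)$, and that $(\xi^p,\gamma^p,\alpha)$ be a map of the sequences (2.1). It follows that $\xi^p$ and $\gamma^p$ are contractive.

A homomorphism $\theta$ induces a morphism $Inv(\theta)$, which is unchanged by unitary conjugation.

**2.5.** A basic neighbourhood of $\Phi$ consists of the morphisms with the same $\alpha$ for which finitely many given values $\xi^p(h)$ and $\gamma^p(g)$ change by less than some $\sigma>0$. This topology is first countable, and composition is separately continuous. We record three facts.

(a) *Limits.* Suppose $p$ comes from $p_m\in A_m$. The images of the spaces $V(p_m)$ are dense in $V(p)$, and the norm of an image is the limit of the norms at finite stages [Th1]. The same then holds for $V/V_0$.

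By Lemma 1.7, a unitary $u$ of a block $D$ with trivial $K_1$-class has $G$-class $\lambda(\Delta(u)/\operatorname{rank}D)$. Now let $u\in U(p_mA_mp_m)$ have trivial $K_1$-class, and suppose its image in $G(p)$ has norm less than $\sigma$. Then at all late stages its image satisfies $\|\Delta\|<\sigma\operatorname{rank}D$ on each block $D$ of the corner.

(b) *Sums.* The invariant of an orthogonal sum of homomorphisms is the sum of the invariants, transported by inclusions. If $p=\sum p_j$ and $v_j\in V(p_j)$, then the sum of the $v_j$ in $V(p)$ has norm at most $\max\|v_j\|$. The same holds for $G$. So errors on orthogonal summands do not accumulate.

(c) *Test elements.* If the domain is in $\mathcal{HD}$, neighbourhoods need only involve the units $e$ of its blocks. Indeed, any projection is a sum of projections in single blocks. If $0\ne p\le e$, then $[e]\le j[p]$ for some $j$, and hence $[\bar e]\le j[\bar p]$. So inclusion gives isomorphisms $V(\bar p)\to V(\bar e)$ and $G(\bar p)\to G(\bar e)$ whose inverses are bounded by $j$.

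Moreover, by (2.1), it suffices to test $\xi^e$ on $V(e)=C(X,\mathbb R)$ and, when $X=S^1$, to test $\gamma^e$ on $[z]$.

## §3. The spectra of the connecting maps

**3.1.** Let $\chi:C\to E$ be a unital homomorphism of blocks. For $y\in Sp\,E$, let $Sp\,\chi_y$ be the set of $x$ such that $\pi_x$ occurs in $ev_y\chi$. The union $Sp\,\chi$ of these sets is closed, and $\chi$ factors through $C|_{Sp\,\chi}$. Call $\chi$ *$\eta$-uniform* if every $Sp\,\chi_y$ is $\eta$-dense in $Sp\,\chi$.

In this section $A=\lim(A_n,\phi_{n,m})$ has the ideal property, and $C$ is a nonzero corner of a block of $A_n$, with spectrum $X$. The *partial maps* of $C$ at stage $m$ are the nonzero components of $\phi_{n,m}|_C$ in the blocks of $A_m$. Each is regarded as a unital map into a corner.

**Lemma 3.2.** *For every $\eta>0$, the partial maps of $C$ at all sufficiently late stages are $\eta$-uniform.*

*Proof.* Let $h\in C(X)$ with $0\le h\le1$. Let $J\subset A$ and $J_m\subset A_m$ be the ideals generated by the images of $h$. Let $J'_m$ be the sum of the blocks contained in $J_m$, that is, those on which $\phi_{n,m}(h)$ vanishes nowhere.

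A nonzero projection in a block is full in that block, so $J'_m$ contains every projection of $J_m$. Thus $\lim J'_m$ is an ideal containing every projection of $J=\lim J_m$. By the ideal property it equals $J$. Hence $\operatorname{dist}(\phi_{n,m}(h),J'_m)<1$ for large $m$. For each partial map $\chi$ at such a stage, either $\chi(h)$ vanishes nowhere or $\|\chi(h)\|<1$.

Cover $X$ by finitely many closed balls of radius $\eta/4$. Apply this conclusion to functions equal to one on these balls and supported in the concentric balls of radius $\eta/2$. ∎

**Lemma 3.3.** *Let $F\subset C$, $\varepsilon>0$ and $L\in\mathbb N$. At all sufficiently late stages, each partial map $\chi:C\to E$ satisfies one of the following:*

*(a) $\operatorname{rank}E\ge L$;*

*(b) $\chi$ is homotopic to, and within $\varepsilon$ on $F$ of, a unital homomorphism $C\to E$ with finite-dimensional image.*

*Proof.* Take $\rho$ from 1.4 and apply Lemma 3.2 with $\eta<\rho/2L$. If $\operatorname{rank}E<L$, some $Sp\,\chi_y$ has fewer than $L$ points. So $Sp\,\chi$ is covered by fewer than $L$ closed $\eta$-balls. Grouping the balls into chains of overlapping ones splits $Sp\,\chi$ into disjoint closed sets $K_a$ of diameter less than $\rho$. Then $\chi$ factors through $\bigoplus C|_{K_a}$. Replace each restriction map $C\to C|_{K_a}$ by the map of 1.4(b). ∎

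## §4. Stabilization by small representations

In this section $C$ is the restriction of a block to a subcomplex. The $D_n$ are blocks over minimal blocks $R_n$, with spectra $Y_n$ and ranks $N_n\to\infty$.

**Definition 4.1.** Two sequences of unital homomorphisms $\phi_n,\psi_n:C\to D_n$ are *matched* if $KK(\phi_n)=KK(\psi_n)$ and, for all $c\in C$ and $u\in U(C)$,
$$\max_y|\mathrm{Tr}_y(\phi_n(c)-\psi_n(c))|=o(N_n),\qquad\|\Delta(\phi_n(u)\psi_n(u)^*)\|=o(N_n).$$

We start at a single point of the target. On $M_N$ let $\|w\|_2=\mathrm{tr}(w^*w)^{1/2}$, with $\mathrm{tr}$ normalized. For unital representations $\phi,\psi:C\to M_N$, let $\mathcal I(F,\varepsilon)$ be the set of contractions $w\in M_N$ such that
$$\mathrm{tr}(1-w^*w)<\varepsilon,\qquad\|\phi(c)w-w\psi(c)\|_2<\varepsilon\quad(c\in F).$$

**Lemma 4.2.** *Given $F,\varepsilon$, there are $F'\supset F$, $0<\varepsilon'<\varepsilon$ and $N_0$ with the following property. Suppose $N\ge N_0$ and $|\mathrm{tr}\,\phi(c)-\mathrm{tr}\,\psi(c)|<\varepsilon'$ for $c\in F'$. Then $\mathcal I(F,\varepsilon)$ is nonempty, and every continuous map from $S^0$ or $S^1$ into $\mathcal I(F',\varepsilon')$ is null-homotopic in $\mathcal I(F,\varepsilon)$.*

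*Proof.* Otherwise there are counterexamples $\phi_n,\psi_n:C\to M_{N_n}$, with $N_n\to\infty$, $\varepsilon'_n\to0$, and $F'_n$ increasing with dense union. We may assume they all fail in the same way. Take all limits along a free ultrafilter, and let $\mathcal M$ be the tracial ultraproduct of the $M_{N_n}$.

The induced maps $\phi,\psi:C\to\mathcal M$ define the same trace $\tau$. They extend to normal trace preserving embeddings of the type I algebra $\pi_\tau(C)''$. Choose a finite-dimensional unital subalgebra $Q\subset\pi_\tau(C)''$ containing the image of $F$ to within $\varepsilon/3$ in $\|\cdot\|_2$.

Lift $\phi|_Q$ and $\psi|_Q$ to homomorphisms $Q\to M_{N_n}$. Their multiplicities differ by $o(N_n)$. Discard summands of dimension $o(N_n)$ and conjugate $\psi_n$ by a unitary, which merely translates the sets $\mathcal I$. We may then assume that both lifts equal $\mu_n$. Let $Q_n$ be the commutant of $\mu_n(Q)$ in the corner with unit $q_n=\mu_n(1)$. We have $\mathrm{tr}(q_n)\to1$, and for almost all $n$,
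$$\|\phi_n(c)w-w\psi_n(c)\|_2<2\varepsilon/3\quad\text{for all }c\in F\text{ and all contractions }w\in Q_n.\tag{4.1}$$
In particular $q_n\in\mathcal I(F,\varepsilon)$, so this set is nonempty.

Now let $w_n:S\to\mathcal I(F'_n,\varepsilon'_n)$, where $S$ is $S^0$ or $S^1$. For any points $s_n\in S$, the sequence $(w_n(s_n))$ is a unitary of $\mathcal M$ intertwining $\psi$ with $\phi$. By normality it commutes with the image of $Q$. Averaging over $\mu_n(U(Q))$ therefore moves $w_n$, by $o(1)$ uniformly in $\|\cdot\|_2$, to a map into the unit ball of $Q_n$.

Singular matrices have real codimension two, so a further small perturbation makes this map invertible everywhere. Its polar part $u_n:S\to U(Q_n)$ is still uniformly $o(1)$-close to $w_n$ in $\|\cdot\|_2$. By (4.1), the straight line from $w_n$ to $u_n$ lies in $\mathcal I(F,\varepsilon)$ for almost all $n$.

Let $f_n$ be the sum of one minimal projection from each simple summand of $Q_n$. Then $\mathrm{tr}(f_n)\le\dim Q/N_n\to0$. Since $U(1)\to U(j)$ is onto on $\pi_0$ and $\pi_1$, the map $u_n$ is homotopic in $U(Q_n)$ to one of the form $q_n-f_n+u'_n$ with $u'_n\in f_nQ_nf_n$. Shrink $u'_n$ linearly to zero. By (4.1) the whole homotopy lies in $\mathcal I(F,\varepsilon)$, a contradiction. ∎

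**Lemma 4.3.** *If $(\phi_n)$ and $(\psi_n)$ are matched, there are contractions $w_n\in D_n$ such that, for all $c\in C$,*
$$\|\phi_n(c)w_n-w_n\psi_n(c)\|\to0,\qquad\max_y\mathrm{tr}_y(1-w_n^*w_n)\to0.$$

*Proof.* Write $\mathcal I_y$ for the sets defined by $ev_y\phi_n$ and $ev_y\psi_n$. Fix $(F_2,\varepsilon_2)$. For $i=1,0$, choose $(F_i,\varepsilon_i)$ so that $(F_i,2\varepsilon_i)$ is a pair given by Lemma 4.2 for $(F_{i+1},\varepsilon_{i+1}/2)$. For large $n$, that lemma applies at every point of $Y_n$ to these pairs and to $(F_0,\varepsilon_0)$.

Triangulate $Y_n$ so finely that, in a trivialization over each simplex, $\phi_n(c)$ and $\psi_n(c)$ vary by less than $\varepsilon_0/2$ for $c\in F_0$. At each vertex choose $w(y)\in\mathcal I_y(F_0,\varepsilon_0)$. At an endpoint of a dimension drop algebra, make this choice for $\pi_y$ and repeat it $k$ times.

Suppose $w(y)\in\mathcal I_y(F_i,\varepsilon_i)$ is defined on the $i$-skeleton. On the boundary of an $(i+1)$-simplex containing a point $y_0$, its values lie in $\mathcal I_{y_0}(F_i,2\varepsilon_i)$. It therefore extends over the simplex with values in $\mathcal I_{y_0}(F_{i+1},\varepsilon_{i+1}/2)\subset\mathcal I_y(F_{i+1},\varepsilon_{i+1})$. After two steps we have $w\in D_n$ with $w(y)\in\mathcal I_y(F_2,\varepsilon_2)$ for all $y$.

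Let $\mathcal D=\prod D_n/\bigoplus D_n$, and let $\phi,\psi:C\to\mathcal D$ be the induced maps. Let $J$ be the ideal of sequences with $\max_y\mathrm{tr}_y(a_n^*a_n)\to0$. A diagonal argument gives a contraction $w\in\mathcal D$ with $1-w^*w\in J$ and $\phi(c)w-w\psi(c)\in J$ for all $c$.

Let $e$ run through a quasicentral approximate unit of $J$. Then $w(1-e)$ is still an isometry modulo $J$, and
$$\|\phi(c)w(1-e)-w(1-e)\psi(c)\|\le\|(\phi(c)w-w\psi(c))(1-e)\|+\|[e,\psi(c)]\|\to0.$$
A second diagonal argument finishes the proof. ∎

**Lemma 4.4.** *Let $d_n\ge1$ and $\mathcal E=\prod M_{d_n}(R_n)/\bigoplus M_{d_n}(R_n)$. The natural map*
$$\underline K(\mathcal E)\to\prod\underline K(R_n)\Big/\bigoplus\underline K(R_n)$$
*is injective on $K_0(\mathcal E)$ and on each $K_i(\mathcal E;\mathbb Z/k)$.*

*Proof.* Put $L_i=\prod K_i(R_n)/\bigoplus K_i(R_n)$. The map $K_0(\mathcal E)\to L_0$ is injective by cancellation. By 1.2 and (Q1), its image consists of the sequences of classes of rank $O(d_n)$. So its cokernel is torsion free.

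The map $K_1(\mathcal E)\to L_1$ is onto by 1.2. An element of its kernel is represented by unitaries $u_n\in M_{jd_n}(R_n)$, with $j$ fixed, having trivial $K_1$-classes. By 1.6 and Lemma 1.7, this element is zero exactly when $\|\Delta(u_n)\|=O(d_n)$. Every sequence of values of $\Delta$ occurs. So the kernel is isomorphic to $\prod(C(Y_n,\mathbb R)/\mathbb R)$ modulo the sequences of norm $O(d_n)$. This is a real vector space, hence divisible and torsion free.

It follows that, for $i=0,1$, the map $K_i(\mathcal E)\to L_i$ is injective modulo $k$ and injective on the $k$-torsion subgroup $K_i[k]$. Now apply the natural exact sequences
$$0\to K_i/kK_i\to K_i(\,\cdot\,;\mathbb Z/k)\to K_{i+1}[k]\to0.\qquad∎$$

**Theorem 4.5.** *Let $(\phi_n)$ and $(\psi_n)$ be matched, $F\subset C$ and $\varepsilon>0$. There are representations $\nu_n$ of $C$ with $\dim\nu_n=o(N_n)$ such that, for all large $n$,*
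$$\phi_n\oplus\nu_n\approx_{F,\varepsilon}\psi_n\oplus\nu_n.$$

*Proof.* **Step 1: completing $w_n$ to an isometry.** Take $w_n$ from Lemma 4.3 and put $e_n=1-w_n^*w_n$. Then $[e_n,\psi_n(c)]\to0$ for all $c$. If $s_n\to0$ slowly enough, $(e_n-s_n)_+$ has rank $o(N_n)$ uniformly on $Y_n$. By (Q1) there are $j_n=o(N_n)$ and $a_n=1_{j_n}a_n$ with $a_n^*a_n=(e_n-2s_n)_+$.

Given $F'$ and $\varepsilon'$, take $\nu$ and $t=(t_i)$ from Lemma 1.5. Let $T_n$ be the column with entries $a_n\psi_n(t_i)$. Then
$$T_n^*T_n-e_n\to0,\qquad\|(\nu(c)\otimes1_{j_n})T_n-T_n\psi_n(c)\|\le\varepsilon'\quad(c\in F').$$
So the column $\binom{w_n}{T_n}$ is asymptotically an isometry. It intertwines $\psi_n$ with $\phi_n\oplus(\nu\otimes1_{j_n})$ to within $\varepsilon'+o(1)$ on $F'$.

Apply a diagonal argument over $(F',\varepsilon')$ and take polar parts. We obtain representations $\nu'_n$ of dimension $d_n=o(N_n)$, $d_n\ge1$, and isometries $v_n$ from $1_{D_n}$ into $1_{D_n}\oplus1_{d_n}$, such that
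$$\|(\phi_n\oplus\nu'_n)(c)v_n-v_n\psi_n(c)\|\to0\qquad(c\in C).$$
By cancellation, $v_n$ extends to a unitary $U_n$ of the corner with unit $1_{D_n}\oplus1_{d_n}$. In the sequence algebra of these corners,
$$U^*(\phi\oplus\nu')U=\psi\oplus\chi,\tag{4.2}$$
where $\chi:C\to\mathcal E$ is a unital homomorphism and $\mathcal E$ is as in Lemma 4.4.

**Step 2: arranging $KK(\chi)=KK(\nu')$.** By (4.2) and $KK(\phi_n)=KK(\psi_n)$, the maps $\chi$ and $\nu'$ induce the same map from $\underline K(C)$ to $\prod\underline K(R_n)/\bigoplus\underline K(R_n)$.

Let $u_1,\dots,u_r\in U(C)$ generate $K_1(C)$, and lift $\chi(u_i)$ to unitaries $u_{i,n}$. The unitaries $\nu'_n(u_i)$ are constant, so $[u_{i,n}]=0$ for large $n$. Taking determinants in (4.2) and using Definition 4.1 gives $\|\Delta(u_{i,n})\|=o(N_n)$.

Add the same representations, of dimension $o(N_n)$, to both $\nu'$ and $\chi$, enlarging $d_n$ and $\mathcal E$ accordingly. This preserves (4.2) and leaves $\Delta(u_{i,n})$ unchanged. So we may assume $\|\Delta(u_{i,n})\|\le d_n$ for all $i$. By Lemma 1.7, $\chi(u_i)$ is now a product of exponentials in $\mathcal E$, as is $\nu'(u_i)$. Thus $\chi$ and $\nu'$ agree on $K_1(C)$. By Lemma 4.4 they agree on the rest of $\underline K(C)$. By (Q2), $KK(\chi)=KK(\nu')$ in $KK(C,\mathcal E)$.

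**Step 3: stable uniqueness.** By (Q3), there is a finite-dimensional representation $\nu''$ with
$$\chi\oplus(\nu''\otimes1_{\mathcal E})\approx_{F,\varepsilon/2}\nu'\oplus(\nu''\otimes1_{\mathcal E}).$$
Combine this with (4.2) and lift the unitaries. The representations $\nu_n=\nu'_n\oplus(\nu''\otimes1_{d_n})$ have dimension $(1+\dim\nu'')d_n=o(N_n)$ and satisfy the conclusion. ∎

## §5. The existence theorem

**Lemma 5.1.** *For each block $C$ there is a constant $b$ with the following property. For every minimal block $R$ and every $\beta\in KK(C,R)$, there is a homomorphism $\theta_0:C\to M_\infty(R)$ such that $\operatorname{rank}\theta_0(1)\le b$ and $\beta-KK(\theta_0)\in\mathbb Z\,KK(ev_x)$.*

*Proof.* The class $KK(ev_x)$ does not depend on $x$, and we compute modulo its multiples. By Morita equivalence we may assume $C$ is minimal.

(i) For $C=\mathbb C$ or $C[0,1]$ we have $KK(C,R)=K_0(R)$. Use $c\mapsto c(x)\ell$ with $\ell$ of rank one.

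(ii) For $C=C(S^1)$ we have $KK(C,R)=K_0(R)\oplus K_1(R)$. Add a map as in (i) to the homomorphism defined by a unitary of $R$.

(iii) For $C=C(T_{II,k})$, the ideal of the open disc gives an exact sequence
$$KK(C(S^1),R)\to KK(C,R)\to K_0(R),$$
whose last map has $k$-torsion image. By (ii), it suffices to realize each $k$-torsion element of $K_0(R)$ by a homomorphism of rank one. A nonzero such element occurs only for $R=C(T_{II,k'})$, where it is some $j\in\mathbb Z/k'$ with $k'\mid jk$. The map $re^{it}\mapsto re^{ijt}$ descends to a map $T_{II,k'}\to T_{II,k}$ that realizes it.

(iv) For $C=I_k$, the ideal of the open interval gives an exact sequence
$$K_0(R)^2\to KK(C,R)\to K_1(R),$$
whose last map has $k$-torsion image. The first map is $(a_0,a_1)\mapsto a_0[\pi_0]+a_1[\pi_1]$. Since $k[\pi_0]=k[\pi_1]=KK(ev_x)$, we may take $a_0,a_1$ to be classes of projections of rank at most $k$.

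Torsion in $K_1(R)$ occurs only for $R=I_{k'}$. Put $g=\gcd(k,k')$. The homomorphism $I_k\to M_{k/g}(I_{k'})$, $c\mapsto c\otimes1_{k'/g}$, maps to the class $k'/g\in\mathbb Z/k'$. This class generates the $k$-torsion subgroup, which has order $g$. So at most $g$ copies are needed, and $b=3k$ suffices. ∎

**Lemma 5.2.** *Let $C$ be a block with spectrum $X$, and let $x_1,\dots,x_r\in X$. There is a constant $b'$ with the following property. Let $D$ be a block of rank $N>b'$. Let $\beta\in KK(C,D)$ satisfy $\beta[1]=[1]$, and let $g_1,\dots,g_r$ be a partition of unity on $Y=Sp\,D$. Then there is a unital homomorphism $\theta:C\to D$ with $KK(\theta)=\beta$ and*
$$\Big|\mathrm{tr}_y\theta(h)-\sum_ag_a(y)h(x_a)\Big|\le b'\|h\|/N\qquad(h\in C(X,\mathbb R),\ y\in Y).$$
*If $X=S^1$ and $u\in U(D)$ has class $\beta[z]$, we can also arrange $\Delta(\theta(z)u^*)=0$.*

*Proof.* Let $d=\dim ev_x$. By Lemma 5.1, write $\beta=KK(\theta_0)+M\,KK(ev_x)$. Then $N=\operatorname{rank}\theta_0(1)+Md$, so $M\ge1$ if $N>b$.

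Choose a path $f:[0,r-1]\to X$ with $f(a-1)=x_a$. Pulling back along $f$ gives a unital homomorphism $C\to M_d(C[0,r-1])$. Put $s_0=0$, $s_a=g_1+\dots+g_a$, and
$$t_j(y)=\sum_{a=1}^{r-1}\min\{1,\max\{0,\,j-Ms_a(y)\}\}\qquad(1\le j\le M).$$
Composing the pullback with $t_j$ gives a homomorphism $\theta_j:C\to M_d(C(Y))$ of class $KK(ev_x)$. By cancellation, $\theta=\theta_0\oplus\dots\oplus\theta_M$ can be conjugated to a unital map into $D$. Its class is $\beta$.

We have $t_j(y)=a-1$ whenever $Ms_{a-1}(y)+1\le j\le Ms_a(y)$. The number of such $j$ lies between $Mg_a(y)-2$ and $Mg_a(y)$. So the error in the trace is at most $(2b+4rd)\|h\|/N$.

If $X=S^1$, let $g$ represent $\Delta(u\theta(z)^*)$. In the definition of $\theta_1$, replace $f\circ t_1$ by $e^{2\pi ig}(f\circ t_1)$. This corrects the determinant, preserves the $KK$-class, and changes the trace by at most $2d\|h\|/N$. Take $b'=2b+4rd+2d$. ∎

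**Theorem 5.3.** *Let $A=\lim(A_n,\phi_{n,m})$ and $B=\lim(B_n,\psi_{n,m})$ be $A\mathcal{HD}$ algebras, and suppose $A$ has the ideal property. Let $\Phi=(\alpha,\xi,\gamma):Inv(A)\to Inv(B)$ be a morphism. Then every neighbourhood of $\Phi\circ Inv(\phi_{n,\infty})$ contains $Inv(\psi_{l,\infty}\theta)$ for some $l$ and some homomorphism $\theta:A_n\to B_l$.*

*Proof.* By 2.5(c), we are given a tolerance $\sigma$ and, for each block $C$ of $A_n$, a finite set $H\subset C(X,\mathbb R)$. If $X=S^1$ we must also test $z$. Choose a partition of unity $(h_a)$ and points $x_a$ such that
$$\Big\|h-\sum_ah(x_a)h_a\Big\|<\sigma/3\qquad(h\in H).$$
With $b'$ from Lemma 5.2, choose $L$ so that $L-1>b'$ and $b'\|h\|/(L-1)<\sigma/3$ for all these data. Choose $m$ by Lemma 3.3, for all blocks of $A_n$ at once. Take the tolerance there so small that the perturbation in (b) changes the tested values by less than $\sigma$.

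The projections $e=\chi(1)$, for the various partial maps $\chi$, are mutually orthogonal. Since $\alpha$ is positive and preserves the scale, cancellation gives mutually orthogonal projections $\bar e\in B_l$ representing the classes $\alpha[e]$, for some $l$. By 2.5(b), it suffices to treat one partial map $\chi$. That is, we must approximate
$$(\alpha',\xi',\gamma')=\Phi\circ Inv(\phi_{m,\infty}\chi)$$
by a unital homomorphism $C\to\bar eB_l\bar e$. We increase $l$ as needed and keep the notation $\bar e$ for its images.

*Case (b).* Replace $\chi$ by the nearby homotopic map, whose image $Q$ is finite dimensional. By cancellation, the restriction of $\alpha$ to $K_0(Q)$ is induced by a unital homomorphism $\mu:Q\to\bar eB_l\bar e$. A morphism out of $Inv(Q)$ is determined by its $K_0$-part. Indeed, $K_0(Q)$ generates $\underline K(Q)$ under $\Lambda$, while $V=V_0$ and $G=0$. So $\mu\chi$ has the required invariant.

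*Case (a).* Let $p$ be a trivial rank one projection over $eA_me$. By (Q1), $(L-1)[p]\le[e]\le j[p]$ for some $j$. Apply $\alpha$ and pass to a finite stage. It follows that, for large $l$, every block of $\bar eB_l\bar e$ has rank at least $L-1$.

By Lemma 2.2 and (Q2), $\alpha'$ lifts to $\beta\in KK(C,\bar eB_l\bar e)$ with $\beta[1]=[1]$. The elements $\xi'(h_a)$ are positive and sum to one. By 2.5(a), they can be approximated arbitrarily well by a partition of unity $(g_a)$ on the spectrum of some $\bar eB_l\bar e$: take approximate lifts, pass to a later stage, take positive parts, and divide by their sum.

If $X=S^1$, choose $u_0\in U(\bar eB_l\bar e)$ of class $\beta[z]$. By (2.1), $\gamma'[z]-[u_0]$ lies in the range of $\lambda$. So there is a self-adjoint $a$ at a finite stage such that $u=u_0e^{2\pi ia}$ satisfies $\|\gamma'[z]-[u]\|<\sigma$.

Apply Lemma 5.2 to each block of $\bar eB_l\bar e$. The resulting map induces $\alpha'$ and is within $\sigma$ of $\xi'$ on $H$. When $X=S^1$, it sends $[z]$ to $[u]$ in $G(\bar e)$, by 2.5(a). ∎

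## §6. The uniqueness theorem

**Theorem 6.1.** *Let $C$ be a block, $F\subset C$ and $\varepsilon>0$. There is $\eta>0$ with the following property. For every $\eta$-uniform unital homomorphism of blocks $\phi:C\to E$, there are finite sets $H\subset E_{sa}$ and $\mathcal V\subset U(E)$, and numbers $\sigma>0$ and $L$, such that the following holds.*

*Let $D$ be a block of rank $N\ge L$. Let $\theta,\theta':E\to D$ be unital homomorphisms with $KK(\theta)=KK(\theta')$ and*
$$\max_y|\mathrm{Tr}_y(\theta(h)-\theta'(h))|<\sigma N\quad(h\in H),\qquad\|\Delta(\theta(u)\theta'(u)^*)\|<\sigma N\quad(u\in\mathcal V).$$
*Then $\theta\phi\approx_{F,5\varepsilon}\theta'\phi$.*

*Proof.* **Step 1: collapsing balls.** Realize $X=Sp\,C$ as a polyhedron in Euclidean space, with a retraction $\mathrm{ret}$ of a neighbourhood onto $X$. Let $\eta$ be small, and put $Z=Sp\,\phi$. Choose a maximal $10\eta$-separated subset $\{x'_a\}$ of $Z$. Let $K_a$ be the closed ball of radius $2\eta$ about $x'_a$ in $X$.

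Put $x_a=x'_a$, with one exception: if $C$ is a dimension drop algebra and an endpoint lies within $3\eta$ of $x'_a$, let $x_a$ be that endpoint. Choose $k_a:X\to[0,1]$ equal to one on $K_a$ and supported within $3\eta$ of $x'_a$. Define
$$g(x)=\mathrm{ret}\Big(x+\sum_ak_a(x)(x_a-x)\Big).$$
Then $g(K_a)=\{x_a\}$. In the dimension drop case $g$ fixes both endpoints. As $\eta\to0$, $g$ tends to the identity uniformly, at a rate independent of $Z$.

Define a unital endomorphism $\zeta$ of $C$ as follows. In the dimension drop case put $\zeta(c)=c\circ g$. For $C=PM_\infty(C(X))P$ put $\zeta(c)(x)=s(x)c(g(x))s(x)^*$, where $s(x)$ is the polar part of $P(x)P(g(x))$. In both cases there are unital homomorphisms $\iota_a:\pi_{x_a}(C)\to C|_{K_a}$ such that
$$\zeta(c)|_{K_a}=\iota_a\pi_{x_a}(c)\qquad(c\in C).\tag{6.1}$$

Let $W$ be a subcomplex of a fine triangulation of $X$, containing $g(Z)$ and lying within $\eta$ of it. Then $\phi\zeta$ and all the $\pi_{x_a}$ factor through $C|_W$.

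Take $\rho$ from 1.4. Fix $\eta$, independently of $\phi$, so small that $\|\zeta(c)-c\|<\varepsilon$ on $F$ and every point of $W$ is within $\rho$ of some $x_a$.

By separability, it now suffices to show that $\theta_n\phi\approx_{F,5\varepsilon}\theta'_n\phi$ for large $n$, whenever $\theta_n,\theta'_n:E\to D_n$ are matched. Indeed, counterexamples to increasingly strong choices of $H,\mathcal V,\sigma,L$ would form matched sequences.

**Step 2: splitting off point evaluations.** Let $h_a\in C(X)$, $0\le h_a\le1$, be positive exactly on the open $2\eta$-ball about $x'_a$. Put $b_a=h_a\iota_a(e_{11})\in C$. Since $\phi$ is $\eta$-uniform, $\phi(b_a)$ vanishes nowhere. So there is $\delta>0$ such that $\tau\phi(b_a)\ge\delta$ for all $a$ and all tracial states $\tau$ of $E$. Hence $\theta_n\phi(b_a)$ has rank at least $\delta N_n$ everywhere.

Put $\nu^0=\bigoplus_a\pi_{x_a}$ and $j_n=\lfloor\delta'N_n\rfloor$, where $\delta'=\min\{\delta/2,\,1/(2\dim\nu^0)\}$. By (Q1), for large $n$ the hereditary subalgebra of $\theta_n\phi(b_a)$ contains a projection $p_a$ equivalent to $1_{j_n}$.

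The algebra $C|_{K_a}$ acts by left multiplication on the right ideal $\overline{\theta_n\phi(h_a)D_n}$. By (6.1), $\theta_n\phi\zeta(c)$ acts there as $\iota_a\pi_{x_a}(c)$. So the partial isometries $\iota_a(e_{i1})p_a$ exhibit $\pi_{x_a}\otimes1_{j_n}$ as a direct summand of $\theta_n\phi\zeta$. These summands are orthogonal for different $a$, because the $K_a$ are disjoint.

The same applies to $\theta'_n$. Up to unitary equivalence, therefore,
$$\theta_n\phi\zeta=\chi_n\oplus(\nu^0\otimes1_{j_n}),\qquad\theta'_n\phi\zeta=\chi'_n\oplus(\nu^0\otimes1_{j_n}).$$
By cancellation, we may take $\chi_n$ and $\chi'_n$ to be unital homomorphisms from $C|_W$ into the same block, of rank at least $N_n/2$. They are matched, since $KK$-classes, traces and determinants are additive.

**Step 3: absorbing the stabilization.** Theorem 4.5 gives representations $\nu_n$ of $C|_W$, of dimension $o(N_n)$, with $\chi_n\oplus\nu_n\approx_{F,\varepsilon}\chi'_n\oplus\nu_n$. After enlarging its dimension by at most a fixed factor, we may assume $\nu_n$ is a sum of evaluations $ev_x$ with $x\in W$.

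Move each $x$ to some $x_a$ within distance $\rho$. By 1.4(a), this gives $\nu'_n\approx_{F,\varepsilon}\nu_n$, where $\nu'_n$ is a sum of $o(N_n)$ of the representations $\pi_{x_a}$. For large $n$ we can thus write $\nu^0\otimes1_{j_n}=\nu'_n\oplus\nu''_n$. With each step accurate to within $\varepsilon$ on $F$,
$$\theta_n\phi\approx\chi_n\oplus\nu'_n\oplus\nu''_n\approx\chi_n\oplus\nu_n\oplus\nu''_n\approx\chi'_n\oplus\nu_n\oplus\nu''_n\approx\chi'_n\oplus\nu'_n\oplus\nu''_n\approx\theta'_n\phi.\qquad∎$$

**Theorem 6.2.** *Let $A=\lim(A_n,\phi_{n,m})$ be an $A\mathcal{HD}$ algebra with the ideal property, $F\subset A_n$ and $\varepsilon>0$. There are $m\ge n$ and an open neighbourhood $\mathcal N$ of $Inv(\phi_{m,\infty})$ with the following property. If $l\ge m$ and $\theta:A_m\to A_l$ is a homomorphism with $Inv(\phi_{l,\infty}\theta)\in\mathcal N$, then there are $l'\ge l$ and $u\in U(A_{l'})$ such that*
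$$\|u\,\phi_{l,l'}\theta\phi_{n,m}(c)\,u^*-\phi_{n,l'}(c)\|\le5\varepsilon\qquad(c\in F).$$

*Proof.* Choose $\eta$ from Theorem 6.1 that works for every block $C$ of $A_n$ and the component $F_C$ of $F$ in $C$. By Lemma 3.2, choose a stage at which all partial maps $\phi:C\to E$ are $\eta$-uniform. For each of them take $H,\mathcal V,\sigma,L$ from Theorem 6.1. Then choose $m$ by Lemma 3.3, applied to every such $E$ with $\phi(F_C)$, $\varepsilon$ and $L$.

Now $\phi_{n,m}$ is an orthogonal sum of maps $\chi\phi$, where $\chi:E\to eA_me$ runs through the partial maps of the blocks $E$ at stage $m$. Let $\mathcal N$ be the basic neighbourhood that tests, for each $\chi$, the sets $\chi(H)$ in $V(e)$ and $\chi(\mathcal V)$ in $G(e)$, to within the corresponding $\sigma$.

Let $\theta$ be as in the statement. After increasing $l$, (Q2) gives $KK(\theta)=KK(\phi_{m,l})$. By cancellation, we can conjugate $\theta$ so that $\theta(e)=\phi_{m,l}(e)$ for all the projections $e$ at once. The two restrictions to $eA_me$ then have the same $KK$-class as maps into $\theta(e)A_l\theta(e)$, because this is a full corner of a direct summand. By 2.5(a), after increasing $l$ again, $\theta\chi$ and $\phi_{m,l}\chi$ satisfy the trace and determinant estimates of Theorem 6.1 in every block of this corner.

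If $\operatorname{rank}(eA_me)\ge L$, all these blocks have rank at least $L$. Theorem 6.1 then gives
$$\theta\chi\phi\approx_{F_C,5\varepsilon}\phi_{m,l}\chi\phi.$$
Otherwise $\chi$ is within $\varepsilon$ on $\phi(F_C)$ of a map into a finite-dimensional subalgebra of $eA_me$. On that subalgebra $\theta$ and $\phi_{m,l}$ are unitarily equivalent, by cancellation. So the same relation holds with $2\varepsilon$.

Add the unitaries obtained in the mutually orthogonal corners, together with the complementary projection. ∎

## §7. Proof of the main theorem

**Theorem 7.1** (Gong–Jiang–Li). *Let $A=\lim(A_n,\phi_{n,m})$ and $B=\lim(B_n,\psi_{n,m})$ be $A\mathcal{HD}$ algebras with the ideal property, not necessarily unital. Let*
$$\alpha:(\underline K(A),\underline K(A)^+,\Sigma A)\to(\underline K(B),\underline K(B)^+,\Sigma B)$$
*be an isomorphism compatible with the Bockstein operations. For $\alpha[p]=[\bar p]$, let*
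$$\xi^p:\operatorname{Aff}T(pAp)\to\operatorname{Aff}T(\bar pB\bar p),\qquad\gamma^p:U(pAp)/\widetilde{SU}(pAp)\to U(\bar pB\bar p)/\widetilde{SU}(\bar pB\bar p)$$
*be a unital order isomorphism and a group isomorphism, satisfying the compatibility conditions of Definition 2.4. Then there is an isomorphism $\Gamma:A\to B$ such that $\underline K(\Gamma)=\alpha$ and, for every projection $p\in A$, the restriction of $\Gamma$ to $pAp$ induces $\xi^p$ and $\gamma^p$.*

*Proof.* Put $\Phi=(\alpha,\xi,\gamma)$. We construct increasing indices $n_s,l_s$, homomorphisms
$$\theta_s:A_{n_s}\to B_{l_s},\qquad\mu_s:B_{l_s}\to A_{n_{s+1}},$$
and finite sets $F_s\subset A_{n_s}$, $F'_s\subset B_{l_s}$ such that
$$\|\mu_s\theta_s(c)-\phi_{n_s,n_{s+1}}(c)\|\le2^{-s}\quad(c\in F_s),$$
$$\|\theta_{s+1}\mu_s(c)-\psi_{l_s,l_{s+1}}(c)\|\le2^{-s}\quad(c\in F'_s).$$
As usual, each finite set contains the images of the earlier ones under the maps already constructed. It also contains the images of the first $s$ terms of a fixed dense sequence in each earlier algebra of its system.

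The inductive hypothesis is the following. Let $(m',\mathcal N')$ be the pair given by Theorem 6.2 for $B$, the set $F'_{s-1}$ and the tolerance $2^{-(s-1)}/5$. Then $\mu_{s-1}=\mu'\psi_{l_{s-1},m'}$, where $\mu':B_{m'}\to A_{n_s}$ satisfies
$$\Phi\circ Inv(\phi_{n_s,\infty}\mu')\in\mathcal N'.$$

Choose $F_s$, and take $(m,\mathcal N)$ from Theorem 6.2 for $A$, $F_s$ and $2^{-s}/5$. Consider two conditions on a morphism $\Theta:Inv(A_m)\to Inv(B)$:
$$\Theta\circ Inv(\phi_{n_s,m}\mu')\in\mathcal N',\qquad\Phi^{-1}\circ\Theta\in\mathcal N.\tag{7.1}$$
Both are open conditions, and both hold for $\Theta=\Phi\circ Inv(\phi_{m,\infty})$. By Theorem 5.3 they hold for $\Theta=Inv(\psi_{l,\infty}\theta')$, for some $\theta':A_m\to B_l$. At the first step we omit the first condition.

By the first condition, Theorem 6.2 applies to $\theta'\phi_{n_s,m}\mu'$. So we can increase $l$ to some $l_s$ and conjugate $\theta'$ by a unitary in such a way that $\theta_s=\theta'\phi_{n_s,m}$ satisfies the required estimate on $F'_{s-1}$. Neither change affects $\Theta$. The second condition in (7.1) is the inductive hypothesis with $A$ and $B$ exchanged, so the same argument constructs $\mu_s$.

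At each step, $\Theta$ may be taken in any prescribed neighbourhood of $\Phi\circ Inv(\phi_{m,\infty})$. By first countability, we can therefore also arrange that, for every $n$,
$$Inv(\psi_{l_s,\infty}\theta_s\phi_{n,n_s})\longrightarrow\Phi\circ Inv(\phi_{n,\infty})\qquad(s\to\infty).\tag{7.2}$$

Elliott's approximate intertwining theorem [R, §2.3] gives an isomorphism $\Gamma:A\to B$ with
$$\Gamma\phi_{n,\infty}(c)=\lim_s\psi_{l_s,\infty}\theta_s\phi_{n,n_s}(c)\qquad(c\in A_n).$$
Under pointwise norm convergence, the image of each class in $\underline K(A_n)$ is eventually constant, and the images of elements of $V(p)$ and $G(p)$ converge. So (7.2) gives $Inv(\Gamma)\circ Inv(\phi_{n,\infty})=\Phi\circ Inv(\phi_{n,\infty})$ for every $n$.

The finite stages exhaust $\underline K(A)$ and $\Sigma A$, and they have dense images in each $V(p)$ and $G(p)$. Since the maps on these are contractive, $Inv(\Gamma)=\Phi$. ∎

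**Remark 7.2.** In [GJL2] the maps $\gamma^p$ are also assumed to be isometric. The proof above does not use this assumption, which follows from the conclusion.
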